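\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Instability of Wasserstein means]{Instability of Wasserstein Means in High Dimensions and Related Fixed Point Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that changing six well conditioned $n\times n$ positive definite matrices by $O(n^{-\gamma})$ in the operator norm can move their Wasserstein mean by a constant. This holds for every $\gamma<1/2$ and for no $\gamma>1/2$, and it extends to all barycenters defined by sandwiched quasi-relative entropies of order $0<t<1$. The equation for the mean is uniquely solvable in a von Neumann algebra if and only if the algebra is finite. For the Wasserstein mean we give a uniqueness criterion with the sharp constant $(2+\sqrt3)^4$. We also prove that, for matrices, the iteration of Knott and Smith converges from every starting point.
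\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{P}(n)$ denote the cone of $n\times n$ positive definite matrices, and for $0<\alpha\le\beta$ let $[\alpha I,\beta I]=\{X:\alpha I\le X\le\beta I\}$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms, and put $\cond(X)=\|X\|\,\|X^{-1}\|$. For $0<t<1$ the \emph{sandwiched quasi-relative entropy} is
$$F_t(A,X)=\tr\left(A^{\frac{1-t}{2t}}XA^{\frac{1-t}{2t}}\right)^t.$$
Given a tuple $\bA=(A_1,\dots,A_m)$ in $\mathbb{P}(n)$ and positive weights $w_j$ with sum $1$, put
\begin{equation}\label{E:phi}
\varphi_t(X)=\sum_{j=1}^m w_j\left[\tr((1-t)A_j+tX)-F_t(A_j,X)\right].
\end{equation}
Bhatia, Jain and Lim \cite{bjl} proved that $\varphi_t$ has a unique minimizer $\Omega_t(\bA)$, which is the only positive definite solution of
\begin{equation}\label{E:main}
X=K(X),\qquad K(X):=\sum_{j=1}^m w_j\left(X^{\frac12}A_j^{\frac{1-t}{t}}X^{\frac12}\right)^t.
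\end{equation}
The matrix $\Omega_{1/2}(\bA)$ is the \emph{Wasserstein mean}. It is the covariance of the Wasserstein barycenter of Gaussian measures with covariances $A_j$, and it solves their multimarginal transport problem. See \cite{ac,bjl2,ks,ru}. There is a closed formula for it when $m=2$, and none is known for larger $m$.

The central theorem of \cite{bjl} bounds the Hessian of $\varphi_t$ on $[\alpha I,\beta I]$ from both sides by constants that do not involve $n$. Gradient descent therefore converges at a dimension-free rate. Such rates have since been obtained for Riemannian methods as well \cite{af,acgs}. Another consequence, recalled in Section 2, is that for tuples in $[\alpha I,\beta I]$
\begin{equation}\label{E:HS}
\|\Omega_t(\bA)-\Omega_t(\bB)\|_2\le C\max_j\|A_j-B_j\|_2,
\end{equation}
with $C$ independent of $n$.

All these results measure errors by a trace. For large covariance matrices one usually wants the variance to be accurate in every direction, and this calls for the operator norm. Here \eqref{E:HS} gives only
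\begin{equation}\label{E:sqrt}
\|\Omega_t(\bA)-\Omega_t(\bB)\|\le C\sqrt n\,\max_j\|A_j-B_j\|.
\end{equation}
No factor $\sqrt n$ is needed for the arithmetic mean, for the Karcher mean \cite{ll}, or for the Wasserstein mean of two matrices. Our main theorem says that in general it cannot be replaced by any smaller power of $n$, and that even uniform continuity fails.

\begin{thm}\label{T:main}
Let $0<t<1$ and $0<\gamma<1/2$. Let $m\ge6$ and fix the weights. There are positive numbers $\alpha,\beta,c,C$ with the following property. For every $n\ge3$ there are $m$-tuples $\bA,\bB$ of real $n\times n$ matrices in $[\alpha I,\beta I]$ such that
\begin{equation}\label{E:jump}
\max_j\|A_j-B_j\|\le Cn^{-\gamma}\quad\text{and}\quad\|\Omega_t(\bA)-\Omega_t(\bB)\|\ge c.
\end{equation}
\end{thm}

By \eqref{E:sqrt} this is false for $\gamma>1/2$.

\begin{cor}\label{C:formula}
Let $0<t<1$ and $m\ge6$, and fix the weights.
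\begin{itemize}
\item[(i)] For each $p\in[1,\infty]$ other than $2$ there is an interval $[\alpha I,\beta I]$ on which the analogue of \eqref{E:HS} for $\|\cdot\|_p$ holds with no constant independent of $n$.
\item[(ii)] Let $\alpha,\beta,c$ be as in Theorem \ref{T:main}. Every polynomial $P$ in $m$ noncommuting variables satisfies $\sup\|P(\bA)-\Omega_t(\bA)\|\ge c/2$, the supremum being over all $n$ and all tuples in $[\alpha I,\beta I]$.
\end{itemize}
\end{cor}

By the Weierstrass theorem, (ii) excludes every formula for $\Omega_t$ that is independent of $n$ and is built from sums, products, continuous functions of Hermitian matrices on fixed compact intervals, and limits uniform in $n$ and $\bA$.

The theorem also has a statistical meaning. A finitely supported probability measure $P$ on $\mathbb{P}(n)$ is a weighted tuple, so it has a mean $\Omega_t(P)$. The estimation of $\Omega_{1/2}(P)$ from samples is studied in \cite{kss}. For measures on $[\alpha I,\beta I]$, the arithmetic mean can be estimated to fixed accuracy in the operator norm from $O(\log n)$ samples \cite{tr}. The mean $\Omega_t$ needs almost $n$.

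\begin{cor}\label{C:stat}
Let $0<t<1$ and $0<\varepsilon<1$. There are $\alpha,\beta,c>0$ such that the following holds for large $n$ and $N\le n^{1-\varepsilon}$. For every estimator $\widehat X$ based on $N$ independent samples there is a finitely supported $P$ on $[\alpha I,\beta I]$ under which $\|\widehat X-\Omega_t(P)\|\ge c$ with probability at least $1/4$. On the other hand, on any such interval the mean of the empirical measure has mean square error $O(n/N)$.
\end{cor}

For positive invertible operators the traces in \eqref{E:phi} are not defined, but \eqref{E:main} still makes sense. Lawson and Lim \cite{ll} extended the Karcher mean to operators by proving that its equation has a unique solution. The Wasserstein mean of two operators is treated in \cite{hk}, and the recent preprint \cite{kmp} sets out to establish the mean of several operators. The next theorem shows that such a theory cannot contain an unrestricted uniqueness statement. Data and solutions are always understood to be positive and invertible.

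\begin{thm}\label{T:op}
Let $0<t<1$.
\begin{itemize}
\item[(i)] Let $\cM$ be a von Neumann algebra. Equation \eqref{E:main} has exactly one solution in $\cM$ for all weights and all data in $\cM$ if and only if $\cM$ is finite. There are six operators on $\ell^2$ for which it has a continuum of solutions.
\item[(ii)] There are six operators on $\ell^2$ for which \eqref{E:main} has no solution in the $C^*$-algebra they generate.
\end{itemize}
\end{thm}

In the Wasserstein case we can say where uniqueness begins to fail. Put
$$\chi(X)=\max_j\ \cond\left(A_j^{\frac12}XA_j^{\frac12}\right),\qquad\kappa_0=(2+\sqrt3)^4=193.99\ldots$$

\begin{thm}\label{T:thr}
Let $t=1/2$.
\begin{itemize}
\item[(i)] In any unital $C^*$-algebra, \eqref{E:main} has at most one solution with $\chi(X)<\kappa_0$.
\item[(ii)] Let $\beta/\alpha<\sqrt{\kappa_0}$. For data in the interval $[\alpha I,\beta I]$ of a unital $C^*$-algebra, \eqref{E:main} has exactly one solution in that algebra. It is Lipschitz in the data, with a constant depending only on $\alpha$ and $\beta$.
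\item[(iii)] Let $\beta/\alpha>\kappa_0$. For some $m$ and equal weights there are operators on $\ell^2$ in $[\alpha I,\beta I]$ for which \eqref{E:main} has a continuum of solutions with $\chi(X)<\beta/\alpha$. Further, for some $\gamma,c,C>0$ and all large $n$ there are $m$-tuples of $n\times n$ matrices in this interval that satisfy \eqref{E:jump}.
\end{itemize}
\end{thm}

Thus the constant in (i) is best possible.

Our last result is about matrices. For $t=1/2$, Knott and Smith \cite{ks} proposed in 1994 to solve \eqref{E:main} by iterating $K$; see also \cite{ru}. This works in practice \cite[Chapter 9]{pc}, but to our knowledge no proof of convergence has been given. The convergence theorem of \cite{ae} concerns a different map, $X\mapsto X^{-1/2}K(X)^2X^{-1/2}$.

\begin{thm}\label{T:KS}
Let $0<t<1$ and $A_1,\dots,A_m,X_0\in\mathbb{P}(n)$. Then the sequence $X_{k+1}=K(X_k)$ converges to $\Omega_t(\bA)$. If $[\alpha I,\beta I]$ contains $X_0$ and the $A_j$, then
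$$\varphi_t(X_{k+1})-\min\varphi_t\le\left(1-\frac{1-t}{3}\left(\frac\alpha\beta\right)^{3-t}\right)\left(\varphi_t(X_k)-\min\varphi_t\right).$$
\end{thm}

The examples behind Theorem \ref{T:main} live on a tree. They use the classical fact that the adjacency operator of a tree has decaying eigenfunctions outside its $\ell^2$ spectrum \cite{fp}. A related linear phenomenon was found by Magajna \cite{ma}, who showed that elementary operators with positive coefficients can have spectrum outside $[0,\infty)$.

Section 2 contains the derivative formulae we need. Theorem \ref{T:main} and its corollaries are proved in Section 3, Theorems \ref{T:op} and \ref{T:thr} in Section 4, and Theorem \ref{T:KS} in Section 5.

\section{Derivative Formulae}

We work at first in an arbitrary unital $C^*$-algebra. Put
$$T_A(X)=X^{-\frac12}\left(X^{\frac12}A^{\frac{1-t}t}X^{\frac12}\right)^tX^{-\frac12},\qquad T(X)=T_{\bA}(X)=\sum_jw_jT_{A_j}(X).$$
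Equation \eqref{E:main} says that $T(X)=I$. For matrices, $\nabla\varphi_t=t(I-T)$ by \cite{bjl}. Let $d\mu(\lambda)=\frac{\sin t\pi}{\pi}\lambda^{t-1}d\lambda$, so that $x^t=\int_0^\infty x(\lambda+x)^{-1}d\mu(\lambda)$. Then
\begin{equation}\label{E:int}
T_A(X)=\int_0^\infty R_\lambda\,d\mu(\lambda),\qquad R_\lambda=\left(\lambda A^{\frac{t-1}t}+X\right)^{-1}.
\end{equation}
So the derivative of $T_A$ at $X$ is $-H_{A,X}$, where
\begin{equation}\label{E:H}
H_{A,X}(Y)=\int_0^\infty R_\lambda YR_\lambda\,d\mu(\lambda).
\end{equation}
We write $\cH_X=\sum_jw_jH_{A_j,X}$. Given $\alpha$ and $\beta$, let
$$k_1=(1-t)\alpha^{1-t}\beta^{t-2},\qquad k_2=(1-t)\beta^{1-t}\alpha^{t-2},$$
and let $G(X)=X+k_2^{-1}(T(X)-I)$ be the gradient step. Part (ii) of the next lemma is the estimate of \cite{bjl}; we repeat the argument because we need it for general traces.

\begin{lem}\label{L:basic}
Let $A_1,\dots,A_m\in[\alpha I,\beta I]$.
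\begin{itemize}
\item[(i)] This interval contains every solution of \eqref{E:main}, and it is mapped into itself by $K$ and by $G$.
\item[(ii)] Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm, or the $2$-norm of a faithful tracial state. For $X,X'\in[\alpha I,\beta I]$,
\begin{align*}
\|T(X)-T(X')\|_2&\ge k_1\|X-X'\|_2,\\
\|G(X)-G(X')\|_2&\le(1-k_1/k_2)\|X-X'\|_2.
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
From \eqref{E:int} we have $\alpha^{1-t}X^{t-1}\le T(X)\le\beta^{1-t}X^{t-1}$. This gives the statements about solutions and about $K$. For $u=\alpha$ and $u=\beta$ the function $x+k_2^{-1}(u^{1-t}x^{t-1}-1)$ increases on $[\alpha,\beta]$ and fixes $u$. This gives the statement about $G$.

If $X\in[\alpha I,\beta I]$, then $(\lambda\alpha^{\frac{t-1}t}+\beta)^{-1}\le R_\lambda\le(\lambda\beta^{\frac{t-1}t}+\alpha)^{-1}$. The map $Y\mapsto R_\lambda YR_\lambda$ is self-adjoint for the trace inner product and lies between the squares of these bounds. Integration gives $k_1\le\cH_X\le k_2$. Now (ii) follows by integrating along the segment from $X$ to $X'$.
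\end{proof}

By Cauchy's integral formula every real power is Lipschitz on $[\alpha I,\beta I]$, in the operator norm and in each Schatten norm, with a constant independent of the dimension. Hence so is $(A,X)\mapsto T_A(X)$. Taking $X=\Omega_t(\bA)$ and $X'=\Omega_t(\bB)$ in the lemma, we get
\begin{equation}\label{E:res}
k_1\|X-X'\|_2\le\|T_{\bA}(X')-I\|_2=\|T_{\bA}(X')-T_{\bB}(X')\|_2,
\end{equation}
and \eqref{E:HS} follows.

Our examples are assembled from a single real positive definite matrix
$$S=\begin{bmatrix}a&r\\r&b\end{bmatrix},\qquad r>0.$$
Let $A=S^{1/(1-t)}$, so that $T_A(I)=S$. Let $f(x,y)$ and $g(x,y)$ be the first and second diagonal entries of $T_A(\diag(x,y))$. These are smooth functions of $x,y>0$. By \eqref{E:H}, at the point $(1,1)$ we have
\begin{equation}\label{E:fg}
f=a,\quad g=b,\quad f_x=-h_{11},\quad f_y=g_x=-h_{12},\quad g_y=-h_{22},
\end{equation}
where
$$h_{ik}=\int_0^\infty\left((R_\lambda)_{ik}\right)^2d\mu(\lambda),\qquad R_\lambda=S^{\frac1t}\left(\lambda+S^{\frac1t}\right)^{-1}.$$
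The matrix $R_\lambda$ is positive definite and not diagonal. With the Cauchy--Schwarz inequality this gives $0<h_{12}^2<h_{11}h_{22}$. So for every integer $\nu\ge2$,
$$\sigma:=\frac{\nu h_{11}+h_{22}}{h_{12}}>2\sqrt\nu.$$
The equation $\nu z^2-\sigma z+1=0$ therefore has two positive roots, with product $1/\nu$. Denote the larger one by $z(S,\nu)$. Then $z(S,\nu)<1$ if and only if $\sigma<\nu+1$. Multiplying $S$ by a positive number multiplies $f$ and $g$ by that number, and leaves $z(S,\nu)$ unchanged.

\begin{lem}\label{L:S}
\begin{itemize}
\item[(i)] For $0<t<1$ and $\rho>2^{-1/2}$ there is an $S$ with $z(S,2)<\rho$.
\item[(ii)] For $t=1/2$ and $\kappa>\kappa_0$ there are $S$ and $\nu$ with $\cond(S^2)<\kappa$ and $z(S,\nu)<1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $a=1$, $b=\sqrt2$, and let $r^2$ increase to $\sqrt2$. Then $S$ tends to $(a+b)vv^*$, where $v$ is a real unit vector with $v_2^2=\sqrt2v_1^2$. With $l=(a+b)^{1/t}$ we have $\|R_\lambda\|\le l/(\lambda+l)$ and $R_\lambda\to l(\lambda+l)^{-1}vv^*$. By dominated convergence the ratios $h_{11}:h_{12}:h_{22}$ tend to $1:\sqrt2:2$. Hence $\sigma\to2\sqrt2$ and $z(S,2)\to2^{-1/2}$.

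(ii) For $t=1/2$, partial fractions give
\begin{equation}\label{E:ker}
\int_0^\infty\frac{x^2}{\lambda+x^2}\,\frac{y^2}{\lambda+y^2}\,d\mu(\lambda)=\frac{xy}{x+y}.
\end{equation}
Let $s_1,s_2$ be the eigenvalues of $S$. In an eigenbasis of $S$, the map $H_{A,I}$ multiplies the $(i,k)$ entry by
$$\frac{s_is_k}{s_i+s_k}=\frac{s_is_k+s_1s_2}{2(s_1+s_2)}.$$
Thus $H_{A,I}(Y)=(SYS+(\det S)Y)/(2\tr S)$. Take $a=1$, $b=3$ and $2<r^2<3$. Then
$$h_{11}:h_{12}:h_{22}=(4-r^2):r^2:(12-r^2).$$
The condition $\sigma<\nu+1$ becomes $\nu(r^2-2)>6-r^2$, which holds for large $\nu$. The eigenvalues of $S$ are $2\pm\sqrt{1+r^2}$, so $\cond(S^2)\to\kappa_0$ as $r^2\to2$.
\end{proof}

\section{Trees and instability}

Fix $S$, $\nu$ and $\rho$ with $z(S,\nu)<\rho<1$, and scale $S$ so that
\begin{equation}\label{E:norm}
\nu a+b=\nu+1.
\end{equation}
The numbers $a$, $b$ and $1$ then lie strictly between the eigenvalues of $S$.

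Consider the rooted tree in which every vertex has $\nu$ children. For $1\le L\le\infty$ let $V_L$ be the subtree of vertices of depth at most $L$. Working outward from the root, colour the edges with $\nu+1$ colours so that adjacent edges have different colours. In $V_L$ the root misses one colour, each leaf misses $\nu$ colours, and every other vertex meets all of them. There are no leaves if $L=\infty$.

For a colour $i$, a sign $\pm$ and a number $u>0$, let $S_{i,\pm}(u)$ be the operator on $\ell^2(V_L)$ that is the direct sum of
\begin{itemize}
\item the block $\begin{bmatrix}a&\pm r\\\pm r&b\end{bmatrix}$ on each edge of colour $i$, the parent being the first coordinate;
\item the scalar $b$ at the root, if the root misses the colour $i$;
\item the scalar $u$ at each leaf that misses the colour $i$.
\end{itemize}
Let $\bA(u)$ be the tuple of the $2(\nu+1)$ operators $S_{i,\pm}(u)^{1/(1-t)}$, with equal weights.

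Call $X$ \emph{radial} if it is diagonal and has the same entry $x_k$ at all vertices of depth $k$. Such an $X$ respects all these block decompositions, so $T(X)$ can be computed one block at a time. Changing the sign of $r$ is conjugation by $\diag(1,-1)$, which fixes diagonal matrices. Hence the off-diagonal entries coming from the two signs cancel. So $(\nu+1)T_{\bA(u)}(X)$ is radial, and its entries are
\begin{align}
&\nu f(x_0,x_1)+b\,x_0^{t-1}&&\text{at the root},\label{E:root}\\
&\nu f(x_k,x_{k+1})+g(x_{k-1},x_k)&&\text{at depth }k,\ 1\le k<L,\label{E:inner}\\
&\nu u\,x_L^{t-1}+g(x_{L-1},x_L)&&\text{at the leaves}.\label{E:leaf}
\end{align}
Thus $X$ solves \eqref{E:main} exactly when all these entries equal $\nu+1$. By \eqref{E:fg} and \eqref{E:norm}, $X=I$ is a solution when $u=a$.

\begin{lem}\label{L:rec}
There are $\delta,C_0>0$ such that every $x_0$ with $|x_0-1|\le\delta$ is the first term of a positive sequence $(x_k)$ for which \eqref{E:root}, and \eqref{E:inner} for all $k\ge1$, are equal to $\nu+1$, and
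$$|x_k-1|\le C_0\rho^k|x_0-1|.$$
\end{lem}

\begin{proof}
Since $f_y(1,1)\ne0$, the implicit function theorem solves the two equations locally as $x_1=\xi(x_0)$ and $x_{k+1}=\eta(x_{k-1},x_k)$. Here $\xi$ and $\eta$ are smooth and $\xi(1)=\eta(1,1)=1$. By \eqref{E:fg}, the Jacobian of $\Psi(x,y)=(y,\eta(x,y))$ at its fixed point $(1,1)$ is
$$\begin{bmatrix}0&1\\-1/\nu&-\sigma/\nu\end{bmatrix}.$$
Its spectral radius is $z(S,\nu)<\rho$. Choose a norm on $\mathbb{R}^2$ for which this matrix has norm less than $\rho$. On a small ball about $(1,1)$ the map $\Psi$ multiplies the distance to $(1,1)$ by at most $\rho$. If $x_0$ is near $1$, then $(x_0,\xi(x_0))$ lies in this ball, and we iterate $\Psi$.
\end{proof}

For such a sequence and finite $L$, put $u_L=f(x_L,x_{L+1})\,x_L^{1-t}$. With $u=u_L$ the expression \eqref{E:leaf} also equals $\nu+1$. For matrices the solution of \eqref{E:main} is unique. So if $X_L$ is the radial matrix with entries $x_0,\dots,x_L$, then
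\begin{equation}\label{E:two}
\Omega_t(\bA(a))=I,\qquad\Omega_t(\bA(u_L))=X_L,\qquad|u_L-a|\le C_1\rho^L|x_0-1|,
\end{equation}
where $C_1$ is independent of $L$ and $x_0$. We decrease $\delta$ so that all $x_k$ lie in $[1/2,2]$, and all $u_L$ lie in $(a/2,3a/2)$ and between the eigenvalues of $S$.

\begin{proof}[Proof of Theorem \ref{T:main}]
First let $m=6$, with equal weights. Take $\nu=2$ and $\rho=2^{-\gamma}$, choose $S$ by Lemma \ref{L:S}(i), and put $x_0=1+\delta$. Let $\alpha<\beta$ be the eigenvalues of $S^{1/(1-t)}$. Given $n\ge3$, let $L$ be the largest integer with $|V_L|=2^{L+1}-1\le n$. Enlarge $\bA(a)$ and $\bA(u_L)$ by identity blocks to tuples $\bA,\bB$ of size $n$. They lie in $[\alpha I,\beta I]$. By \eqref{E:two} their means differ by $\delta$ in the diagonal entry at the root. The tuples themselves differ only in the scalar blocks at the leaves, by $O(\rho^L)$. Since $n<2^{L+2}$, this is $O(n^{-\gamma})$.

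For general $m\ge6$ and general weights, split the indices into six nonempty groups, with total weights $W_1,\dots,W_6$. Assign the matrix $(6W_i)^{-1/(1-t)}A_i$ to every index in the $i$th group, and do the same for $\bB$. Since $T_{sA}=s^{1-t}T_A$, the equation $T(X)=I$ is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:formula}]
A polynomial is Lipschitz on bounded sets, uniformly in $n$. So (ii) follows from \eqref{E:jump} on letting $n\to\infty$.

In (i) we may again assume that there are six equal weights. Let $q>2$ be the larger of $p$ and its conjugate index. Make the construction above with $1/q<\gamma<1/2$, and enlarge $[\alpha,\beta]$ slightly at both ends. Let $\cH=\cH_I$ for the tuple $\bA(a)$ on $V_L$.

Let $D$ be Hermitian and $\theta$ small. The tuple with entries $(S_{i,\pm}(a)+\theta D)^{1/(1-t)}$ has $T(I)=I+\theta D$. By the implicit function theorem the derivative of its mean at $\theta=0$ is $\cH^{-1}(D)$. A Lipschitz estimate in $\|\cdot\|_p$ would therefore bound $\cH^{-1}$ in this norm, uniformly in $L$. Since $\cH$ is self-adjoint, the same bound would hold in the dual norm, and so in $\|\cdot\|_q$.

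Now let $y_0=1$, and define $y_k$ by the linearizations of \eqref{E:root} and \eqref{E:inner}:
$$\nu(h_{11}y_0+h_{12}y_1)+(1-t)by_0=0,\qquad\nu y_{k+1}+\sigma y_k+y_{k-1}=0.$$
Then $y_k=O(\rho^k)$. If $Y$ is the radial matrix with these entries, then $\cH(Y)$ is diagonal, vanishes away from the $2^L$ leaves, and has entries $O(\rho^L)$ there. Thus $\|Y\|_q\ge1$, while $\|\cH(Y)\|_q=O(2^{L/q-\gamma L})\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stat}]
Use the same construction with $1-\varepsilon<2\gamma<1$. Let $P_\theta$ give mass $(1+\theta)/12$ to each entry of $\bA(3a/2)$ and mass $(1-\theta)/12$ to each entry of $\bA(a/2)$, all enlarged to size $n$. The expression \eqref{E:leaf} is affine in $u$. So on radial matrices the map $T$ of $P_\theta$ agrees with that of $\bA(a+\theta a/2)$. Put $\theta=2(u_L-a)/a=O(n^{-\gamma})$. By \eqref{E:two},
$$\|\Omega_t(P_\theta)-\Omega_t(P_0)\|\ge\delta.$$
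The relative entropy of $P_\theta$ with respect to $P_0$ is at most $\theta^2$. By Pinsker's inequality the laws of $N$ samples are within $(N\theta^2/2)^{1/2}$ in total variation, and this is at most $1/2$ for large $n$. No estimate is at distance less than $\delta/2$ from both means. So the two probabilities of an error of at least $\delta/2$ have sum at least $1/2$.

For the last statement apply \eqref{E:res}, with $\bA$ the sample and $X'=\Omega_t(P)$. The matrix $T_{\bA}(X')-I$ is an average of $N$ independent centred matrices of bounded operator norm. Its mean square $2$-norm is therefore $O(n/N)$.
\end{proof}

Theorem \ref{T:main} also limits the speed of algorithms. Suppose that the starting point and the steps of an iteration are Lipschitz in the operator norm, as functions of the data and the current point, with a constant independent of $n$ and of the step. Then the $k$th iterate has Lipschitz constant at most $l^{k+1}$ for some $l>1$. If it is within $c/4$ of the mean for both tuples in \eqref{E:jump}, then $l^{k+1}Cn^{-\gamma}\ge c/2$. So $k$ is at least of order $\log n$. By Lemma \ref{L:basic} the gradient iteration $G$ attains this order.

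\section{The Equation for Operators}

\begin{proof}[Proof of Theorem \ref{T:op}]
(i) Take $\nu=2$ and $L=\infty$ in Section 3. Each $x_0$ in Lemma \ref{L:rec} gives a positive invertible radial solution for the same six operators on $\ell^2(V_\infty)$. Different values of $x_0$ give different solutions.

We use standard facts on von Neumann algebras from \cite[Chapter V]{ta}. If $\cM$ is not finite, it contains an infinite sequence of orthogonal, equivalent, nonzero projections. So it has a $*$-subalgebra isomorphic to $B(\ell^2)$, whose unit is a projection $E$. Place the example in this subalgebra, and add $I-E$ to the data and to the solutions. Then uniqueness fails in $\cM$.

If $\cM$ is finite, it is a direct sum of algebras with faithful normal tracial states. In each summand $[\alpha I,\beta I]$ is complete in the $2$-norm. By Lemma \ref{L:basic} and the contraction principle, \eqref{E:main} has exactly one solution in each summand. These all lie in $[\alpha I,\beta I]$, so their direct sum is the unique solution in $\cM$.

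(ii) Let $\bA^{(n)},\bB^{(n)}$ be the six-tuples of Theorem \ref{T:main}. The bounded block diagonal operators $\bigoplus_n(X_n\oplus Y_n)$ with $\|X_n-Y_n\|\to0$ form a $C^*$-algebra. It contains the six operators $\bigoplus_n(A_j^{(n)}\oplus B_j^{(n)})$. A solution in this algebra would have $X_n=\Omega_t(\bA^{(n)})$ and $Y_n=\Omega_t(\bB^{(n)})$, contrary to \eqref{E:jump}.
\end{proof}

For the rest of this section $t=1/2$. The constant $\kappa_0$ comes from an inequality of Kantorovich type.

\begin{lem}\label{L:kant}
Let $\omega$ be a probability measure on $[p,q]\subset(0,\infty)$, with mean $\bar x$. Then
$$\iint\frac{xy}{x+y}\,d\omega(x)\,d\omega(y)\ge\frac{\sqrt{pq}}{p+q}\,\bar x.$$
\end{lem}

\begin{proof}
By \eqref{E:ker} the kernel $xy/(x+y)$ defines a positive semidefinite form $\langle\cdot,\cdot\rangle$ on measures. Put $\omega_0=p^{-1/2}\delta_p+q^{-1/2}\delta_q$ and $l=(\sqrt p+\sqrt q)/(2(p+q))$. For $x\in[p,q]$ we have $(x+p)(x+q)\le2(p+q)x$, with equality at the endpoints. Hence
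$$\langle\delta_x,\omega_0\rangle=\frac{x(\sqrt p+\sqrt q)(x+\sqrt{pq})}{(x+p)(x+q)}\ge l\,(x+\sqrt{pq}),$$
again with equality at the endpoints. It follows that $\langle\omega_0,\omega_0\rangle=2l(\sqrt p+\sqrt q)$ and
$$\langle\omega,\omega_0\rangle^2\ge l^2(\bar x+\sqrt{pq})^2\ge4l^2\bar x\sqrt{pq}.$$
Now use the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{P:lower}
Let the $A_j$, $X$ and $X'$ lie in the interval $[\alpha I,\beta I]$ of a unital $C^*$-algebra. Suppose that $\chi(X),\chi(X')\le\kappa<\kappa_0$. Then
$$\|T(X)-T(X')\|\ge\frac{\varepsilon\alpha^2}{\beta^3}\|X-X'\|,\quad\text{where }\varepsilon=\frac2{\kappa^{1/4}+\kappa^{-1/4}}-\frac12>0.$$
\end{prop}

\begin{proof}
Let $Z=\log(X^{-1/2}X'X^{-1/2})$ and $\zeta=\|Z\|$. Interchanging $X$ and $X'$ if necessary, we may assume that $\zeta$ is in the spectrum of $Z$. In the universal representation of the algebra there is then a unit vector $v$ with $Zv=\zeta v$. Note that $Z\ge\zeta(2vv^*-I)$.

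For $0\le s\le1$ put $W_s=X^{1/2}e^{sZ/2}$ and $X_s=W_sW_s^*$. This is the weighted geometric mean of $X$ and $X'$, and $\dot X_s=W_sZW_s^*$. The geometric mean is monotone and commutes with congruences. Hence $X_s\in[\alpha I,\beta I]$ and $\chi(X_s)\le\kappa$. In particular $\|X-X'\|\le\beta\zeta$.

Fix $j$ and $s$, and put $E=W_s^*A_jW_s$. It has the same spectrum as $A_j^{1/2}X_sA_j^{1/2}$, so $\cond(E)\le\kappa$ and $E\ge\alpha^2I$. Since $W_s^*(\lambda A_j^{-1}+X_s)^{-1}W_s=(\lambda E^{-1}+I)^{-1}$, formula \eqref{E:H} gives
$$W_s^*H_{A_j,X_s}(\dot X_s)W_s=H_{E,I}(Z).$$
Let $\omega$ be the spectral measure of $E^{1/2}$ at $v$, and $\bar x$ its mean. The map $H_{E,I}$ preserves order. By \eqref{E:ker} and Lemma \ref{L:kant},
\begin{align*}
\langle v,H_{E,I}(Z)v\rangle&\ge\zeta\langle v,H_{E,I}(2vv^*-I)v\rangle\\
&=\zeta\left(2\iint\frac{xy}{x+y}\,d\omega(x)\,d\omega(y)-\frac{\bar x}2\right)\ge\zeta\varepsilon\bar x\ge\zeta\varepsilon\alpha.
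\end{align*}
The vector $\xi=X^{1/2}v$ equals $e^{-s\zeta/2}W_sv$ for every $s$, and $e^{-s\zeta}\ge\alpha/\beta$. Therefore
$$-\frac d{ds}\langle\xi,T_{A_j}(X_s)\xi\rangle=e^{-s\zeta}\langle v,H_{E,I}(Z)v\rangle\ge\frac{\zeta\varepsilon\alpha^2}\beta.$$
Average over $j$, integrate over $s$, and use $\|\xi\|^2\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:thr}]
Part (i) follows from Proposition \ref{P:lower} and Lemma \ref{L:basic}(i).

(ii) Now $\chi\le(\beta/\alpha)^2<\kappa_0$ on the whole interval. So the proposition gives uniqueness, and it gives the Lipschitz estimate as in \eqref{E:res}. Applied on a slightly larger interval, it also shows that $\cH_X$ is bounded below on the self-adjoint elements, uniformly for the $A_j$ and $X$ in $[\alpha I,\beta I]$. When all of these equal $\alpha I$, the map $\cH_X$ is a positive multiple of the identity. By the method of continuity it is always invertible.

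Consider the set of $\theta\in[0,1]$ for which the data $(1-\theta)\alpha I+\theta A_j$ admit a solution. It contains $0$. It is open by the implicit function theorem, and closed by the Lipschitz estimate and completeness. So it contains $1$.

(iii) Choose $S$ and $\nu$ by Lemma \ref{L:S}(ii) with $\kappa=\beta/\alpha$, and choose $\gamma>0$ with $z(S,\nu)<\rho=\nu^{-\gamma}$. The data constructed in Section 3 have their spectra between the eigenvalues of $S^2$. Equation \eqref{E:main} is preserved when the data and $X$ are multiplied by the same number, so we can move the data into $[\alpha I,\beta I]$. For $L=\infty$ the solutions from Lemma \ref{L:rec} satisfy $\chi(X)\le\cond(S^2)\cond(X)$, and this is less than $\beta/\alpha$ for $x_0$ near $1$. For finite $L$ we obtain \eqref{E:jump} from \eqref{E:two}, as in the proof of Theorem \ref{T:main}.
\end{proof}

\section{The Knott--Smith Iteration}

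We return to matrices and to general $t$. Let
$$d(A,B)=\left[\tr(A+B)-2F_{1/2}(A,B)\right]^{\frac12}$$
be the Bures--Wasserstein metric \cite{bjl2}. For rectangular matrices $U,V$ of the same size we have $|\tr U^*V|\le\|U^*V\|_1=F_{1/2}(UU^*,VV^*)$. Hence
\begin{equation}\label{E:UV}
d(UU^*,VV^*)\le\|U-V\|_2.
\end{equation}
Any $A$ and $B$ have square factors $U,V$ for which equality holds. Writing $A-B=(U-V)U^*+V(U-V)^*$, we obtain
\begin{equation}\label{E:dHS}
\|A-B\|_2\le2\sqrt\beta\,d(A,B)\qquad\text{if }A,B\le\beta I.
\end{equation}

The following lemma compares $F_t$ with the measured relative entropy. The way the Araki--Lieb--Thirring inequality is used in it is taken from Berta, Fawzi and Tomamichel \cite{bft}.

\begin{lem}\label{L:meas}
For $M,Q\in\m{}\mathbb{P}(n)$ and $0<t<1$ there is a $P\in\mathbb{P}(n)$ such that
$$F_t(M,Q)-\tr M\ge t\tr\left(P^2Q-M-2M\log P\right).$$
\end{lem}

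\begin{proof}
Let $t\le1/2$, so that $s=(1-t)/t\ge1$. Define $P$ by
$$P^2=M^{\frac s2}\left(M^{\frac s2}QM^{\frac s2}\right)^{t-1}M^{\frac s2}.$$
Then $F_t(M,Q)=\tr P^2Q$. The inequality $\tr(B^{1/2}AB^{1/2})^\theta\ge\tr A^\theta B^\theta$, valid for $0<\theta\le1$ by \cite{ar}, gives also
$$F_t(M,Q)=\tr\left(M^{\frac s2}P^{-2}M^{\frac s2}\right)^{\frac1s}\ge\tr MP^{-\frac2s}\ge\tr M-\frac2s\tr M\log P.$$
Add these two relations with weights $t$ and $1-t$.

If $t>1/2$, H\"older's inequality gives
$$F_{1/2}(M,Q)=\left\|M^{1-\frac1{2t}}M^{\frac{1-t}{2t}}Q^{\frac12}\right\|_1\le(\tr M)^{1-\frac1{2t}}F_t(M,Q)^{\frac1{2t}}.$$
By Young's inequality $F_t(M,Q)-\tr M\ge2t(F_{1/2}(M,Q)-\tr M)$. So the matrix $P$ chosen for $t=1/2$ serves here too.
\end{proof}

\begin{prop}\label{P:descent}
For every $X\in\mathbb{P}(n)$,
$$\varphi_t(X)-\varphi_t(K(X))\ge\frac{2t}3\,d(X,K(X))^2.$$
\end{prop}

\begin{proof}
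Let $M_j=w_j(X^{1/2}A_j^{(1-t)/t}X^{1/2})^t$ and $Y=K(X)=\sum_jM_j$. Put
$$C_{jk}=M_j^{\frac12}X^{-\frac12}M_k^{\frac12},\qquad Q_j=\sum_kC_{jk}C_{jk}^*=M_j^{\frac12}X^{-\frac12}YX^{-\frac12}M_j^{\frac12}.$$
The matrix $M_j^{(1-t)/(2t)}Q_jM_j^{(1-t)/(2t)}$ is similar to $w_j^{1/t}A_j^{(1-t)/t}Y$. Hence $F_t(M_j,Q_j)=w_jF_t(A_j,Y)$, while $\tr M_j=w_jF_t(A_j,X)$. Choose $P_j$ for the pair $M_j,Q_j$ by Lemma \ref{L:meas}. Then
\begin{equation}\label{E:gain}
\frac{\varphi_t(X)-\varphi_t(Y)}t\ge\tr X+\sum_j\tr\left(P_j^2Q_j-2M_j-2M_j\log P_j\right).
\end{equation}

Let $N=\sum_jM_j^{1/2}P_jM_j^{1/2}$. Since $C_{kj}=C_{jk}^*$,
\begin{align*}
\tr\left(X^{-\frac12}N\right)^2&=\sum_{j,k}\tr\,(P_jC_{jk})^*(C_{jk}P_k)\\
&\le\frac12\sum_{j,k}\left(\|P_jC_{jk}\|_2^2+\|P_kC_{kj}\|_2^2\right)=\sum_j\tr P_j^2Q_j.
\end{align*}
The left side equals $\Delta+2\tr N-\tr X$, where $\Delta=\|X^{-1/4}(N-X)X^{-1/4}\|_2^2$. So the right side of \eqref{E:gain} is at least
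\begin{equation}\label{E:gain2}
\Delta+2\sum_j\tr M_j(P_j-I-\log P_j).
\end{equation}
Use $x-1-\log x\ge(\sqrt x-1)^2$, and apply \eqref{E:UV} to the block rows $[M_j^{1/2}P_j^{1/2}]_j$ and $[M_j^{1/2}]_j$. This shows that the sum over $j$ in \eqref{E:gain2} is at least $d(N,Y)^2$.

To estimate $\Delta$, let $E$ be the positive definite solution of $EXE=N$. Put $V=(E-I)(E+I)^{-1}$ and $D=\tr X(E-I)^2$. Then $D\ge d(X,N)^2$ by \eqref{E:UV}. Also
$$D=\tr V(N-X)\le\Delta^{\frac12}\|X^{\frac14}VX^{\frac14}\|_2\le\Delta^{\frac12}(\tr XV^2)^{\frac12}\le\Delta^{\frac12}D^{\frac12},$$
and hence $\Delta\ge D$. Thus \eqref{E:gain2} is at least
$$d(X,N)^2+2d(N,Y)^2\ge\frac23\left(d(X,N)+d(N,Y)\right)^2\ge\frac23\,d(X,Y)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:KS}]
By Lemma \ref{L:basic} the iterates and the minimizer lie in $[\alpha I,\beta I]$, where $\varphi_t$ is $tk_1$-strongly convex. So for $X$ in this interval,
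$$\frac{tk_1}2\|X-\Omega_t(\bA)\|_2^2\le\varphi_t(X)-\min\varphi_t\le\frac t{2k_1}\|T(X)-I\|_2^2.$$
Since $K(X)-X=X^{1/2}(T(X)-I)X^{1/2}$, inequality \eqref{E:dHS} gives
$$d(X,K(X))^2\ge\frac{\alpha^2}{4\beta}\|T(X)-I\|_2^2.$$
Combining these with Proposition \ref{P:descent}, we find that
$$\varphi_t(X)-\varphi_t(K(X))\ge\frac{\alpha^2k_1}{3\beta}\left(\varphi_t(X)-\min\varphi_t\right).$$
This is the stated rate, and the convergence of $X_k$ follows.
\end{proof}

Our results leave three questions open. We do not know whether Theorem \ref{T:main} holds for $m=3,4,5$, or whether \eqref{E:main} always has at least one solution in $B(\ell^2)$. Finally, Theorem \ref{T:thr} is sharp in terms of $\chi$, but it places the critical value of $\beta/\alpha$ only between $(2+\sqrt3)^2$ and $(2+\sqrt3)^4$.

\end{document}
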